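\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\done}{\hfill$\Diamond$}

\begin{document}

\title{The cost of eliciting and backtesting\\ coherent risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expectiles are the only coherent risk measures that can be elicited directly, but other risk measures can be elicited as part of a more detailed report. We determine how detailed the report has to be. For losses in $[0,1]$, let $N(\eps)$ be the least number of distinct reports that a scoring function needs in order to determine a law-invariant coherent risk measure up to $\eps$. We show that $N(\eps)$ is of order $\eps^{-1}$ for expectiles and at least of order $\eps^{-3/2}$ in every other case, and that every exponent in $[3/2,\infty)$ occurs. Every such risk measure that is finite on $L^1$ can be elicited with $O(\eps^{-1/2})$ bits, and this order is optimal. For every spectral risk measure we find $\log N(\eps)$ up to universal constant factors. Parallel results give the amount of side information that a model-free backtest requires. The lower bounds impose no regularity on scores or tests.
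\end{abstract}

\section{Introduction}

Throughout this article a loss is a bounded random variable on a probability space without atoms. A \emph{coherent risk measure} is a law-invariant map $\rho:L^\infty\to\R$ that is monotone, subadditive and positively homogeneous and satisfies $\rho(X+c)=\rho(X)+c$ for $c\in\R$. We write $\cR(F):=\rho(X)$ when $X$ has distribution function $F$.

There are two basic families of examples. For $\alpha\in[1/2,1)$ the \emph{expectile} of $X$ is the unique zero of
\[
 m\longmapsto\E[U_\alpha(X-m)],\qquad U_\alpha(x):=\alpha x^+-(1-\alpha)x^-;
\]
see \cite{BKMR}. For a \emph{concave distortion}, that is, a non-decreasing concave function $g$ on $[0,1]$ with $g(0)=0$ and $g(1)=1$, one sets
\begin{equation}\label{distortion}
 \rho_g(X):=\int_0^\infty g(\pr[X>x])\,dx-\int_0^\infty\big(1-g(\pr[X>-x])\big)\,dx .
\end{equation}
If $g$ is continuous, $\rho_g$ is called \emph{spectral}. The choice $g(s)=\min\{s/(1-\alpha),1\}$ gives the Average Value at Risk (AV@R), also known as Expected Shortfall.

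Kr\"atschmer and Z\"ahle \cite{KZ} developed the estimation theory of expectiles. In their comparison, the empirical expectile and the empirical AV@R are consistent, asymptotically normal and qualitatively robust under much the same conditions. The statistical case for expectiles therefore rests on another property. They are \emph{elicitable}, that is, they minimize an expected score. This makes M-estimation and the ranking of forecasts possible, and it is closely tied to backtesting \cite{Gn,NZ}. No other coherent risk measure is elicitable \cite{We,BB,Zi,DBBZ}. Recently Feldman, Giesecke and Weber \cite[Proposition 5.1]{FGW} showed that convexity of the sublevel sets of $\cR$ already forces $\rho$ to be an expectile or the essential supremum.

These characterizations do not say how large the advantage of expectiles is, and its relevance has been disputed \cite{AS,EKT}. Indeed, a mixture of $k$ AV@Rs becomes elicitable when $k$ quantiles are reported with it \cite{FZ}, and AV@R can be backtested without a model when the Value at Risk is supplied as well \cite{WWZ}. Backtests based on several quantile levels were proposed in \cite{KLM,BKW}. So the question is how much has to be reported.

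The established way to ask this question is through the \emph{elicitation complexity}, the least dimension of an elicitable vector from which $\cR$ can be computed \cite{LPS,FK}. Since one real number can encode a whole distribution, this notion is meaningful only within a class of regular functionals, such as identifiable \cite{FK} or Lipschitz \cite{FGK} ones. Frongillo and Kash \cite{FK} obtained tight bounds of this kind for Bayes risks, including finite mixtures of AV@Rs, and Wang and Wei \cite{WW} studied pairs of Choquet integrals. We are not aware of an earlier result that relates the size of the report to the accuracy obtained, or of a quantitative lower bound that holds for all coherent risk measures.

This article counts the reports needed for accuracy $\eps$, in the way that metric entropy counts balls. No regularity assumption is then required, and sharp answers are possible.
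\begin{itemize}
\item Expectiles need of the order of $\eps^{-1}$ reports. Every other coherent risk measure needs at least of the order of $\eps^{-3/2}$. The possible exponents form exactly the set $\{1\}\cup[3/2,\infty]$.
\item One scoring function with $2^{O(\eps^{-1/2})}$ reports serves all coherent risk measures with a given $L^1$-Lipschitz constant.
\item For every spectral risk measure the number of bits is given, up to universal factors, by an explicit variation of $g$. For the usual smooth distortions it is of order $\eps^{-1/2}$. These risk measures are thus as expensive as all coherent risk measures on $L^1$ together.
\item A backtest of an expectile needs no side information. For any other coherent risk measure it needs at least $\frac12\log_2(1/\eps)-O(1)$ bits per period, however long the observation period is.
\end{itemize}
We treat losses in $[0,1]$. Other bounded ranges follow by scaling, and on an unbounded range finitely many reports never suffice. For risk measures that are not spectral we obtain the two extreme bounds, but no formula for each individual case.

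The lower bounds start from the classical fact that a score cannot separate distributions from their mixtures; see \cite{Gn}, and \cite{Kr} for tests. Counting convex sets by means of midpoints is familiar from \cite{LVZ}. The main new step is an amplification argument. If few convex sets cover a level set of $\cR$, then multiplying an acceptable loss by an independent factor $1\pm\delta$ adds little risk. Iterating this along a martingale forces $\rho$ to be an expectile. The upper bounds use adaptive dyadic partitions in the manner of Birman and Solomyak \cite{BS}, and the exponent $1/2$ in them is that of the entropy of convex functions \cite{Br}.

Section \ref{sec elic} states the results on elicitation. Section \ref{sec stat} treats backtesting and M-estimation. The main theorem is proved in Section \ref{sec main proof}, and the other results in Section \ref{sec remaining}. The Appendix collects the facts on distortions that we use.

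\section{Elicitation of the functional $\cR$}\label{sec elic}

Let $\F$ be the set of distribution functions of probability measures on $[0,1]$. In all theorems $0<\eps<1/4$, and logarithms are to base $2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ refer to positive constants that may depend on $\rho$ but not on $\eps$.

\begin{definition}\label{def N}
$N(\eps)=N_\rho(\eps)$ is the least $N$ for which there are a bounded Borel function $S:\{1,\dots,N\}\times[0,1]\to\R$ and a map $\psi:\{1,\dots,N\}\to\R$ such that, for every $F\in\F$,
\[
 j\ \text{ minimizes }\ \int S(j,x)\,dF(x)\qquad\Longrightarrow\qquad|\psi(j)-\cR(F)|\le\eps .
\]
If there is no such $N$, then $N(\eps):=\infty$. The \emph{elicitation dimension} of $\rho$ is
\[
 \dim\rho:=\liminf_{\eps\downarrow0}\frac{\log N(\eps)}{\log(1/\eps)}.
\]
\end{definition}

A report may carry any auxiliary information, and its length is $\log N(\eps)$ bits. Consideration of point masses shows that $N(\eps)\ge1/(2\eps)$.

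\subsection{The gap}

\begin{theorem}\label{main}
Let $\rho$ be a coherent risk measure.
\begin{itemize}
\item[(i)] If $\rho$ is an expectile, then $N(\eps)\asymp\eps^{-1}$.
\item[(ii)] If $\rho$ is not an expectile, then $N(\eps)\gtrsim\eps^{-3/2}$.
\item[(iii)] For every $d\in[3/2,\infty)$ there is a coherent risk measure, finite on $L^1$, for which $N(\eps)\asymp\eps^{-d}$.
\end{itemize}
\end{theorem}

Together with Example \ref{ex} below, this shows that the set of all elicitation dimensions is $\{1\}\cup[3/2,\infty]$. The proof is given in Section \ref{sec main proof}.

\begin{remark}
(i) Failure of elicitability does not by itself produce a gap. The functional $F\mapsto|\int x\,dF(x)-1/2|$ has non-convex level sets and needs only $O(1/\eps)$ reports.

(ii) The lower bounds do not depend on allowing atoms. Suppose that $S$ has accuracy $\eps$ on all distributions with a smooth density. Let $U$ have a smooth density with support in $(0,1)$, and let $0<h<1$. Then the score $\E[S(j,(1-h)x+hU)]$ has accuracy $\eps+h$ on all of $\F$.\done
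\end{remark}

\subsection{A universal upper bound}

Set $\Lambda_\rho:=\sup\{\rho(\mathbf 1_A)/\pr[A]:\pr[A]>0\}$. If $\rho$ extends to a real-valued coherent risk measure on $L^1$, then the extension is continuous \cite[Theorem 4.1]{CL}, so that $\Lambda_\rho<\infty$.

\begin{theorem}\label{universal}
There is a universal constant $c$ such that $\log N_\rho(\eps)\le c\sqrt{\Lambda/\eps}$ whenever $\Lambda_\rho\le\Lambda<\infty$. The score $S$ can be chosen to depend only on $\Lambda$ and $\eps$.
\end{theorem}

\subsection{Spectral risk measures}

Let $g$ be a continuous concave distortion, and let $\nu$ be the measure $-g''$ on $(0,1)$. For $I=[a,b]\subseteq[0,1]$ put
\[
 J(I):=g\Big(\frac{a+b}2\Big)-\frac{g(a)+g(b)}2,\qquad\text{and set}\qquad
 H_g(\eps):=\sup\sum_i\log\Big(1+\frac{J(I_i)}\eps\Big).
\]
The supremum is taken over all finite families of non-overlapping intervals $I_i\subseteq[0,1]$.

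\begin{theorem}\label{spectral}
Let $\rho=\rho_g$ be spectral.
\begin{itemize}
\item[(i)] There is a universal constant $c$ such that
\[
 c^{-1}\big(\log(1/\eps)+H_g(\eps)\big)\ \le\ \log N(\eps)\ \le\ c\,\big(\log(1/\eps)+H_g(\eps)\big).
\]
\item[(ii)] If the support of $\nu$ has exactly $k<\infty$ points, then $N(\eps)\asymp\eps^{-k-1}$. If the support is infinite, then $\dim\rho=\infty$.
\end{itemize}
\end{theorem}

For finite mixtures of AV@Rs the elicitation dimension thus agrees with the number $k+1$ from \cite{FZ,FK}.

\begin{example}\label{ex}
(a) If $g(s)=O(s^\theta)$ as $s\downarrow0$ for some $\theta>0$, then $H_g(\eps)\lesssim\eps^{-1/2}$.

(b) If $\nu$ has a non-zero absolutely continuous part, then $H_g(\eps)\gtrsim\eps^{-1/2}$.

Hence $\log N(\eps)\asymp\eps^{-1/2}$ for the Gini distortion $2s-s^2$, for the proportional hazard distortions $s^\theta$ with $0<\theta<1$, and for the Wang transforms with positive parameter. The Gini distortion has $\Lambda_\rho=2$, so the order in Theorem \ref{universal} is optimal.

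(c) If $g(s)$ is proportional to $\sum_{j\ge1}j^{-3/2}\min\{4^js,1\}$, then $H_g(\eps)\gtrsim\eps^{-2/3}$. So the order $\eps^{-1/2}$ does not extend to all coherent risk measures on $L^\infty$.

These assertions are verified in Section \ref{proof ex}.\done
\end{example}

\section{Backtesting and M-estimation}\label{sec stat}

\subsection{Backtests with side information}

In period $t$ an institution announces a risk figure $r_t\in[0,1]$ and a message $Z_t\in\{1,\dots,m\}$. Then a loss $X_t\in[0,1]$ is observed. Formally, $(r_t,Z_t)$ is predictable and $X_t$ is adapted with respect to some filtration $(\mathcal F_t)$. We denote by $F_t$ the conditional distribution function of $X_t$ given $\mathcal F_{t-1}$.

\begin{definition}\label{def M}
$M(\eps)$ is the least $m$ (or $\infty$) for which there exist
\begin{itemize}
\item a rule $\zeta$ that assigns a message $\zeta(F,r)\in\{1,\dots,m\}$ to each pair $(F,r)\in\F\times[0,1]$ with $\cR(F)\le r$,
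\item a horizon $n$ and a $[0,1]$-valued Borel test $\varphi$ of the data $(r_t,Z_t,X_t)_{t\le n}$,
\end{itemize}
such that the following holds for all processes as above.
\begin{itemize}
\item[(a)] $\E[\varphi]\le1/3$ if $\cR(F_t)\le r_t$ and $Z_t=\zeta(F_t,r_t)$ for all $t$.
\item[(b)] $\E[\varphi]\ge2/3$ if there is $G\in\F$ with $F_t=G$ and $\cR(G)\ge r_t+\eps$ for all $t$.
\end{itemize}
\end{definition}

Condition (a) protects an honest institution under arbitrary dynamics. Condition (b) requires that understatement by $\eps$ be detected for i.i.d.\ losses, whatever messages are sent. The horizon is unrestricted, so a lower bound on $M(\eps)$ cannot be circumvented by collecting more data.

\begin{theorem}\label{backtest}
Let $\rho$ be a coherent risk measure.
\begin{itemize}
\item[(i)] If $\rho$ is an expectile, then $M(\eps)=1$.
\item[(ii)] If $\rho$ is not an expectile, then $M(\eps)\gtrsim\eps^{-1/2}$.
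\item[(iii)] The risk measures in Theorem \ref{main}(iii) can be chosen so that also $M(\eps)\asymp\eps^{-(d-1)}$.
\item[(iv)] If $\Lambda_\rho\le\Lambda<\infty$, then $\log M(\eps)\le c\sqrt{\Lambda/\eps}$ for a universal constant $c$.
\item[(v)] If $\rho=\rho_g$ is spectral and $\nu\ne0$, then $\log M(\eps)\asymp H_g(\eps)$ for small $\eps$. If the support of $\nu$ has exactly $k<\infty$ points, then $M(\eps)\asymp\eps^{-k}$.
\end{itemize}
The upper bounds are attained with a horizon $n\lesssim\eps^{-2}$, in (v) provided that $g$ is Lipschitz. In (i), (iii) and (v) the tests have power $2/3$ against all processes with $\cR(F_t)\ge r_t+\eps$ for every $t$.
\end{theorem}

Each part is proved together with its counterpart from Section \ref{sec elic}.

\subsection{The dimension of M-estimators}

An M-estimator minimizes the expected score only up to a statistical error $\eta$. This converts Section \ref{sec elic} into lower bounds on the number of real parameters that have to be fitted.

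\begin{corollary}
Let $\emptyset\ne A\subseteq[0,1]^d$, let $S:A\times[0,1]\to\R$ be bounded, Borel in $x$, and $K$-Lipschitz in $a$ for the maximum norm, and let $\psi:A\to\R$ be arbitrary. Suppose that, for every $F\in\F$, each $a\in A$ whose expected score is within $\eta>0$ of the infimum satisfies $|\psi(a)-\cR(F)|\le\eps$. Then
\[
 d\,\log\lceil K/\eta\rceil\ \ge\ \log N(\eps).
\]
\end{corollary}

\begin{proof}
Cut $[0,1]^d$ into $\lceil K/\eta\rceil^d$ cubes of side at most $\eta/K$, and choose a point of $A$ in each cube that meets $A$. The best of these points has an expected score within $\eta$ of the infimum. So they form a set of reports as in Definition \ref{def N}.
\end{proof}

For instance, consider the Gini, proportional hazard or Wang distortions. If $K/\eta$ is polynomial in $1/\eps$, then $d\gtrsim\eps^{-1/2}/\log(1/\eps)$ parameters are necessary.

\subsection{Comparison of risk measures}

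Table \ref{table} summarizes the orders of magnitude.

\begin{table}[hbt]\centering
\begin{tabular}{lcc}
 & reports $N(\eps)$ & messages $M(\eps)$\\ \hline
expectiles & $\eps^{-1}$ & $1$\\
any other coherent risk measure & $\gtrsim\eps^{-3/2}$ & $\gtrsim\eps^{-1/2}$\\
AV@R & $\eps^{-2}$ & $\eps^{-1}$\\
mixture of $k$ AV@Rs & $\eps^{-k-1}$ & $\eps^{-k}$\\
Gini, proportional hazard, Wang & $2^{\Theta(\eps^{-1/2})}$ & $2^{\Theta(\eps^{-1/2})}$\\
any coherent risk measure on $L^1$ & $2^{O(\eps^{-1/2})}$ & $2^{O(\eps^{-1/2})}$
\end{tabular}
\caption{The cost of elicitation and of backtesting at accuracy $\eps$.}\label{table}
\end{table}

\section{Proof of Theorem \ref{main}}\label{sec main proof}

This section also proves parts (i)--(iii) of Theorem \ref{backtest}. Since $\rho(X)$ depends only on the law of $X$, we may enlarge the probability space whenever independent variables are needed.

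\subsection{Auxiliary lemmas}

All lower bounds pass through one quantity. Let $\mathbf Z$ be the set of distribution functions $F$ that are concentrated on $[-1/3,1/3]$ and satisfy $\cR(F)=0$. For $\eps>0$ let $C(\eps)$ be the least number of convex subsets of $\{\cR\le\eps\}$ that cover $\mathbf Z$. Clearly,
\begin{equation}\label{midpoint}
 C(\eps)\ge P\quad\text{if $\mathbf Z$ has $P$ elements, any two of which satisfy }\cR\Big(\frac{F+F'}2\Big)>\eps .
\end{equation}

\begin{lemma}\label{lower}
We have $N(\eps)\ge C(2\eps)/(9\eps)$ and $M(\eps)\ge C(\eps)$.
\end{lemma}

\begin{proof}
Let $(S,\psi)$ be as in Definition \ref{def N}, and let $\mathbf K_j$ be the set of all $F\in\F$ for which $j$ is a minimizer. These sets are convex and cover $\F$, and $\cR$ varies by at most $2\eps$ on each of them. The interval $[1/3,2/3]$ contains at least $1/(9\eps)$ levels $r$ spaced $3\eps$ apart. Each $\mathbf K_j$ meets at most one of the corresponding sets $\{\cR=r\}$. The $\mathbf K_j$ that meet $\{\cR=r\}$ lie in $\{\cR\le r+2\eps\}$, and after translation by $-r$ they cover $\mathbf Z$. So there are at least $C(2\eps)$ of them for each level. This gives the first inequality.

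Now let $(\zeta,n,\varphi)$ be as in Definition \ref{def M}. Fix a message $z$, and let $G=\sum_iw_iF^i$ be a finite convex combination of $F^i\in\F$ with $\cR(F^i)=1/2$ and $\zeta(F^i,1/2)=z$. At time $0$ draw independent indices $i_1,\dots,i_n$ with probabilities $(w_i)$. Given these, let the $X_t$ be independent with distribution functions $F^{i_t}$, and put $r_t=1/2$ and $Z_t=z$. Then (a) applies. On the other hand, the observed losses are i.i.d.\ with distribution function $G$. By (b) we must have $\cR(G)<1/2+\eps$. Thus the convex hulls of the $m$ message classes, translated by $-1/2$, form a cover as in the definition of $C(\eps)$.
\end{proof}

The next lemma turns a sequence of adaptive questions into a single score. Scores with finitely many reports correspond to power diagrams \cite{LS}. The lemma is an approximate version of the lexicographic constructions in \cite{EKT,FH,Wh}.

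Consider a finite rooted tree in which every vertex $w$ other than the root carries a bounded Borel function $f_w$ on $[0,1]$. For $\eta>0$, call a leaf \emph{$\eta$-compatible} with $F$ if every vertex $w$ on the path to this leaf satisfies
\[
 \int f_w\,dF\le\int f_{w'}\,dF+\eta\qquad\text{for all siblings $w'$ of $w$}.
\]

\begin{lemma}\label{tree}
There is a score whose reports are the leaves that are $\eta$-compatible with at least one element of $\F$, such that every minimizer of the expected score under $F$ is $\eta$-compatible with $F$.
\end{lemma}

\begin{proof}
Let $B$ bound all $|f_w|$, and choose $\theta\in(0,1)$ with $2B\theta/(1-\theta)\le\eta$. Give the leaf with path $w_1,w_2,\dots$ the score $\sum_d\theta^df_{w_d}$. Suppose that the defining inequality fails at $w_d$. Pass to the better sibling and continue to any leaf. The expected score then changes by less than $-\theta^d\eta+2B\theta^{d+1}/(1-\theta)\le0$. So every minimizer is compatible. Deleting the leaves that are never compatible does not change the minimizers.
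\end{proof}

\begin{lemma}\label{upper}
Let $\gamma>0$, and let $u:[0,1]\times\{1,\dots,m\}\times[0,1]\to[-B,B]$ be a Borel function such that, for all $F\in\F$ and $r\in[0,1]$,
\[
 \min_j\int u(r,j,x)\,dF(x)\quad\begin{cases}\le0&\text{if }\cR(F)\le r,\\ \ge\gamma&\text{if }\cR(F)\ge r+\eps.\end{cases}
\]
Then $N(\eps)\le m\lceil1/\eps\rceil$ and $M(\eps)\le m$. The backtest has horizon $\lceil12B^2/\gamma^2\rceil$, and it has power $2/3$ whenever $\cR(F_t)\ge r_t+\eps$ for all $t$.
\end{lemma}

\begin{proof}
Put $r^l:=\min\{l\eps,1\}$ for $0\le l\le\lceil1/\eps\rceil$. Run through the pairs $(l,j)$ with $l\ge1$ in lexicographic order. At each pair the tree has a child ``stop'', which is a leaf and carries $u(r^l,j,\cdot)-\gamma/2$, and a child ``continue'', which carries $0$. Take $\eta=\gamma/4$.

Suppose that stopping at $(l,j)$ is compatible with $F$. Then $\int u(r^l,j,\cdot)\,dF<\gamma$, so $\cR(F)<r^l+\eps$. If $l>1$, then all integrals at level $r^{l-1}$ are positive, so $\cR(F)>r^{l-1}$. If $l=1$, then $\cR(F)\ge0=r^0$. In both cases $|\cR(F)-r^l|\le\eps$. The leaf that never stops would require $\cR(F)>1$. Now Lemma \ref{tree} gives the bound on $N(\eps)$.

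For the backtest let $\zeta(F,r)$ be the least $j$ with $\int u(r,j,\cdot)\,dF\le0$. Reject if the average of the $u(r_t,Z_t,X_t)$ exceeds $\gamma/2$. The conditional means are at most $0$ in case (a) and at least $\gamma$ under the alternative. By Chebyshev's inequality for martingales, both error probabilities are at most $4B^2/(n\gamma^2)$.
\end{proof}

The last lemma isolates the property that distinguishes expectiles. It says that in any other case some acceptable loss becomes unacceptable when its size is randomized.

\begin{lemma}\label{dilution}
Suppose that $\rho$ is neither an expectile nor the essential supremum. Then there exist a loss $X$ with $\|X\|_\infty\le1$ and $\rho(X)\le0$, a Lipschitz concave distortion $g$ with $\rho_g\le\rho$, numbers $0<a<1<b$, and an $\{a,b\}$-valued random variable $\Xi$ with mean $1$ and independent of $X$, such that $\rho_g(\Xi X)>0$.
\end{lemma}

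\begin{proof}
Write $\rho=\sup_{g\in\mathcal G}\rho_g$ as in (\ref{kusuoka}). Put
\[
 g'(0):=\lim_{s\downarrow0}\frac{g(s)}s\in[1,\infty],\qquad g'(1):=\lim_{s\downarrow0}\frac{1-g(1-s)}s\in[0,1],\qquad K:=\sup_{g\in\mathcal G}\frac{g'(0)}{g'(1)} .
\]
By concavity and (\ref{distortion}) we have $\rho_g(X)\le g'(0)\E[X^+]-g'(1)\E[X^-]$, with $\infty\cdot0:=0$. Hence $\{\rho\le0\}$ contains the set $\{X:K\,\E[X^+]\le\E[X^-]\}$. This set is the acceptance set of the expectile with $\alpha=K/(1+K)$ if $K<\infty$, and of the essential supremum if $K=\infty$. A risk measure is determined by its acceptance set, so the inclusion is strict. Thus there are $X$ with $\rho(X)\le0$ and $g\in\mathcal G$ such that
\[
 g'(0)\,\E[X^+]>g'(1)\,\E[X^-].
\]
We may assume $\|X\|_\infty\le1$. For large $L$, the strict inequality and the bound $\rho_g\le\rho$ remain true when $g$ is replaced by $\min\{g(s),Ls\}$. So we may assume that $g$ is Lipschitz.

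Let $A$ be independent of $X$ with $\pr[A]=q$. By (\ref{distortion}) and dominated convergence,
\[
 \lim_{q\downarrow0}\rho_g(q^{-1}\mathbf 1_AX)=g'(0)\,\E[X^+]-g'(1)\,\E[X^-]>0 .
\]
Fix $q\in(0,1)$ for which $\rho_g(q^{-1}\mathbf 1_AX)>0$, and take $\Xi:=a+(1-a)q^{-1}\mathbf 1_A$ with $a>0$ small.
\end{proof}

\subsection{Main part of the proof}

For an expectile, Lemma \ref{upper} applies with $m=1$, $u(r,1,x)=U_\alpha(x-r)$ and $\gamma=(1-\alpha)\eps$. This proves part (i) of Theorems \ref{main} and \ref{backtest}.

For the essential supremum we have $N(\eps)=M(\eps)=\infty$. To see this, consider the laws $(1-q)\delta_{1/2}+q\delta_1$, which have risk $1$. With finitely many reports, some report is optimal along a sequence $q\downarrow0$. It is then also optimal for $\delta_{1/2}$, which is impossible for $\eps<1/4$. Likewise, for fixed $n$ the power of a test at $r_t=1/2$ and $Z_t=\zeta(\delta_{1/2},1/2)$ converges, as $q\downarrow0$, to its rejection probability under $\delta_{1/2}$.

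In all other cases we show that
\begin{equation}\label{gap}
 C(\eps)\gtrsim\eps^{-1/2}.
\end{equation}
By Lemma \ref{lower} this proves part (ii) of both theorems. It also contains the characterizations quoted in the introduction, because $C(\eps)=1$ if $\{\cR=0\}$ or $\{\cR\le0\}$ is convex. Assume that $m:=C(\eps)$ is finite, and put $\delta:=1/(4m)$. We use repeatedly that $\rho$ and $\rho_g$ are monotone in the convex order $\le_{\rm cx}$.

\emph{Step 1.} Let $\sigma$ be a symmetric random sign that is independent of the loss $Y$. We claim that
\begin{equation}\label{one step}
 \rho(Y)\le0\qquad\Longrightarrow\qquad\rho\big((1+\delta\sigma)Y\big)\le12\,\eps\,\|Y\|_\infty .
\end{equation}
First let $\rho(Y)=0$ and $\|Y\|_\infty\le1/3$. The distribution functions of $sY$, for the $m+1$ values $s=\frac12+\frac j{2m}$ with $0\le j\le m$, belong to $\mathbf Z$. Two of them, say for $s<s'$, lie in the same convex set of the cover. So their equal mixture has risk at most $\eps$. This mixture is the law of
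\[
 \frac{s+s'}2\,(1+\delta'\sigma)Y,\qquad\delta':=\frac{s'-s}{s'+s}\ge\delta .
\]
Since $(s+s')/2\ge1/2$ and $(1+\delta\sigma)Y\le_{\rm cx}(1+\delta'\sigma)Y$, we obtain $\rho((1+\delta\sigma)Y)\le2\eps$. For general $Y\ne0$ with $\rho(Y)\le0$, apply this to $(Y-\rho(Y))/(6\|Y\|_\infty)$ and use $Y\le Y-\rho(Y)$.

\emph{Step 2.} Let $X,g,a,b,\Xi$ be as in Lemma \ref{dilution}. Let $L$ be the Lipschitz constant of $g$, and put $\gamma:=\rho_g(\Xi X)>0$. None of these depends on $\eps$. Let $\sigma_1,\sigma_2,\dots$ be independent symmetric signs, independent of $X$. Let $(W_j)$ be the martingale $\prod_{i\le j}(1+\delta\sigma_i)$, stopped at the time $\tau$ of its first exit from $(a,b)$. Then $W_0=1$ and $a/2\le W_j\le2b$. Moreover,
\[
 4b^2\ge\E[W_j^2]=1+\delta^2\,\E\Big[\sum_{i<j\wedge\tau}W_i^2\Big]\ge\delta^2a^2\,\E[j\wedge\tau],
\]
so that $\E[\tau]\le4b^2/(a^2\delta^2)$.

The variable $W_\tau$ has mean $1$ and takes no value in $(a,b)$. Outside $(a,b)$ a convex function lies above the line through its values at $a$ and $b$. Hence $\Xi\le_{\rm cx}W_\tau$, and therefore $\rho_g(W_\tau X)\ge\gamma$. Put $n:=\lceil16Lb^3/(a^2\gamma\delta^2)\rceil$, so that $n\lesssim m^2$. By (\ref{lipschitz}) and Markov's inequality,
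\begin{equation}\label{far}
 \rho(W_nX)\ge\rho_g(W_\tau X)-L\,\E|W_\tau-W_n|\ge\gamma-2bL\,\frac{\E[\tau]}n\ge\frac\gamma2 .
\end{equation}

\emph{Step 3.} Put $D:=2b(1+2/a)$ and $\eta:=12\eps D$. Suppose that $\eta n\le1$, and define
\[
 Y_j:=W_j\Big(X-\eta\sum_{i=1}^j\frac1{W_i}\Big),\qquad0\le j\le n .
\]
Then $\|Y_j\|_\infty\le D$ and
\[
 Y_{j+1}+\eta=\big(1+\delta\sigma_{j+1}\mathbf 1_{\{\tau>j\}}\big)Y_j\ \le_{\rm cx}\ (1+\delta\sigma_{j+1})Y_j .
\]
The last relation follows from Jensen's inequality, conditionally on $X,\sigma_1,\dots,\sigma_j$. By (\ref{one step}), $\rho(Y_j)\le0$ therefore implies $\rho(Y_{j+1})\le0$. Since $Y_0=X$, we obtain $\rho(Y_n)\le0$. Finally $W_nX\le Y_n+4b\eta n/a$, so (\ref{far}) gives $\gamma/2\le4b\eta n/a$.

We have shown that $\eta n\ge\min\{1,a\gamma/(8b)\}$ in every case. Since $\eta n\lesssim\eps m^2$, this proves (\ref{gap}).

\subsection{Construction of all exponents}

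Let $d\in[3/2,\infty)$. Put $k:=\lfloor d\rfloor$ and $p:=k/(d-1)$, so that $p\in(1,2]$ and $d=1+k/p$. Let $T$ be a random variable with values in $[1,2]$ and distribution function $\xi(y):=\min\{((y-1)^+)^{p-1},1\}$. For $x\in\R$ and $\lambda\ge0$ set
\[
 \ell(x,\lambda):=\E\big[(x/T-\lambda)^+\big].
\]
This function is jointly sublinear. In $x$ it is non-decreasing and $1$-Lipschitz, and it vanishes for $x\le\lambda$. With $\kappa:=1/(2(k+1)^2)$, define for $Y\in L^1$
\[
 f_i^Y(\lambda):=i\kappa\lambda+\E[\ell(Y,\lambda)],\qquad V(Y):=\E[Y]+\sum_{i=1}^k\min_{\lambda\ge0}f_i^Y(\lambda).
\]
The function $f_i^Y$ is convex, and for $\lambda>0$ its derivative is $i\kappa-\E[\xi(Y/\lambda)]\in[-1,1]$. The functional $V$ is law-invariant and sublinear, and
\begin{equation}\label{slopes}
 \E[Y'-Y]\le V(Y')-V(Y)\le(k+1)\,\E[Y'-Y]\qquad\text{if }Y\le Y'.
\end{equation}
Hence $r\mapsto V(X-r)$ has a unique zero $\rho(X)$, and $\rho$ is a real-valued coherent risk measure on $L^1$.

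\emph{Upper bounds.} Let $X$ and $r$ take values in $[0,1]$, and put $Y:=X-r$. Then $f:=f_i^Y$ has a minimizer $\lambda^*\in[0,1]$. Consider the grid $\lambda_j:=(j/m)^p$ for $0\le j\le m$, and let $\lambda_j$ be the largest grid point not exceeding $\lambda^*$. If $j=0$, then $f(\lambda_j)-f(\lambda^*)\le m^{-p}$.

If $j\ge1$, then $f'(\lambda^*)=0$ and $\lambda^*/\lambda_j-1\le3/j$. The function $\xi$ is $(p-1)$-H\"older with constant $1$ and is constant outside $[1,2]$. Therefore $|\xi(y/\lambda)-\xi(y/\lambda^*)|\le(6/j)^{p-1}$ for all $y\in\R$ and $\lambda\in[\lambda_j,\lambda^*]$. It follows that
\[
 f(\lambda_j)-f(\lambda^*)\le3j^{p-1}m^{-p}\,(6/j)^{p-1}\le18\,m^{-p}.
\]
Take $m:=\lceil(36k/\eps)^{1/p}\rceil$. By (\ref{slopes}), Lemma \ref{upper} applies with $\gamma=\eps/2$ to the $(m+1)^k$ functions
\[
 u\big(r,(j_1,\dots,j_k),x\big):=x-r+\sum_{i=1}^k\big(i\kappa\lambda_{j_i}+\ell(x-r,\lambda_{j_i})\big)-\frac\eps2 .
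\]
Thus $M(\eps)\lesssim\eps^{-k/p}$ and $N(\eps)\lesssim\eps^{-1-k/p}$.

\emph{Lower bounds.} Let $\delta\in(0,1)$ and $\theta:=\delta^{p-1}/2$. For $a=(a_1,\dots,a_k)$ with $a_i\in[4^{-i-1},2\cdot4^{-i-1}]$, let $Y_a$ have mass $(1-\theta)\kappa$ at $1/4$, mass $\kappa$ at each $a_i$, and the remaining mass at a point $-b\le0$. The remaining mass is at least $3/4$. The functions $f_i^{Y_a}$ do not depend on $b$, and for $b=0$ we have $0\le V(Y_a)\le(k+1)\E[Y_a^+]\le1/8$. So we can choose $b\in[0,1/6]$ with $V(Y_a)=0$. The distribution function $F_a$ of $Y_a$ then belongs to $\mathbf Z$.

Let $\lambda\in[a_i/(1+\delta),a_i]$. The atoms above $a_i$ lie at or above $2\lambda$, and those below $a_i$ lie at or below $\lambda$. Hence
\[
 (f_i^{Y_a})'(\lambda)=\kappa\big(\theta-\xi(a_i/\lambda)\big).
\]
This equals $-\kappa\theta$ at the left endpoint and $\kappa\theta$ at the right endpoint. By convexity,
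\[
 f_i^{Y_a}(\lambda)\ge\min f_i^{Y_a}+\kappa\theta\,\dist\big(\lambda,[a_i-\delta,a_i]\big)\qquad\text{for all }\lambda\ge0 .
\]
If $|a_i-a_i'|\ge2\delta$ for some $i$, then the two distances belonging to $a$ and $a'$ add up to at least $\delta$ for every $\lambda$. So the value of $V$ at $(F_a+F_{a'})/2$ is at least $\kappa\theta\delta/2$, and (\ref{slopes}) yields
\[
 \cR\Big(\frac{F_a+F_{a'}}2\Big)\ge\frac{\kappa\,\delta^p}{4(k+1)} .
\]
For small $\eps$ choose $\delta$ so that the right-hand side equals $2\eps$, and let $a$ range over a grid of mesh $2\delta$. Then (\ref{midpoint}) gives $C(\eps)\gtrsim\eps^{-k/p}$. Lemma \ref{lower} completes the proof of part (iii) of Theorems \ref{main} and \ref{backtest}.\qed

\section{Remaining proofs}\label{sec remaining}

For $F\in\F$ we write $\overline F:=1-F$ and $\pi_F(y):=\int(x-y)^+\,dF(x)$ for $y\in[0,1]$. The function $\pi_F$ is convex.

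\subsection{Proof of Theorem \ref{universal} and Theorem \ref{backtest}(iv)}

Put $h:=\eps/(100\Lambda)$. We apply Lemma \ref{tree} with $\eta=h^2/2$. A \emph{query at $y$} is a vertex with one child for each multiple $v$ of $h$ in $[0,1+h]$, and this child carries the function $(v-(x-y)^+)^2$. An answer $v=v(y)$ that is compatible with $F$ satisfies $|v(y)-\pi_F(y)|\le h$.

\emph{Step 1: the tree.} Set $v(1):=0$, query $0$, and process the interval $[0,1]$. To process a dyadic interval $A=[a,b]$, query its midpoint $c$ and compute the integer
\[
 D_A:=\big(v(a)+v(b)-2v(c)\big)/h .
\]
If $D_A\ge6$ and $|A|>h$, split $A$ and process both halves. Intervals are processed in breadth-first order. This defines a finite tree.

Fix a leaf that is compatible with $F$, and put
\[
 \Delta_A:=\pi_F(a)+\pi_F(b)-2\pi_F(c)=\int_A\dist(x,\partial A)\,dF(x).
\]
Then $|D_A-\Delta_A/h|\le4$. So $\Delta_A\ge2h$ if $A$ is split, and $\Delta_A\le9h$ if $A$ is processed but not split. By convexity, $\pi_F$ differs from its chord over $A$ by at most $\Delta_A$. Hence $\pi_F$ is within $10h$ of the linear interpolation of $v$ between the endpoints of the unsplit intervals.

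For every compatible leaf $z$ fix some $F^z\in\F$ with which it is compatible. Put $\pi^z:=\pi_{F^z}$ and $\psi(z):=\cR(F^z)$. By Lemma \ref{stop loss}, each $F$ that is compatible with $z$ satisfies
\begin{equation}\label{close}
 \|\pi_F-\pi^z\|_\infty\le20h,\qquad|\cR(F)-\psi(z)|\le20\Lambda h\le\eps .
\end{equation}

\emph{Step 2: counting the leaves.} The $2^j$ dyadic intervals of length $2^{-j}$ satisfy $\sum\Delta_A\le2^{-j}$. By concavity of the logarithm, the sum over all dyadic intervals obeys
\[
 \Sigma:=\sum_A\log(1+\Delta_A/h)\le\sum_{j\ge0}2^j\log(1+4^{-j}/h)\le c_1h^{-1/2}
\]
with a universal constant $c_1$. For the last inequality, split the sum where $2^j$ passes $h^{-1/2}$. At most $\Sigma$ intervals are split, so at most $1+2\Sigma$ are processed.

A leaf is determined by $v(0)$ and the list of the $D_A$. For a compatible leaf we have $1\le D_A+5\le9(1+\Delta_A/h)$. Encode each positive integer $i$ by a prefix-free word of at most $1+2\log i$ bits. The whole list then takes $O(h^{-1/2})$ bits. So there are $2^{O(h^{-1/2})}$ compatible leaves, with a universal constant in the exponent. Lemma \ref{tree} and (\ref{close}) prove Theorem \ref{universal}.

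\emph{Step 3: the backtest.} The messages are the compatible leaves, and $\zeta(F,r)$ is the first leaf that is compatible with $F$. The horizon is $2n$ with $n:=\lceil h^{-2}\rceil$. Let $\widehat\pi$ be the function $\pi_F$ for the empirical distribution of $X_1,\dots,X_n$, and let $y_z$ be the least maximizer of $\widehat\pi-\pi^z$. The test rejects if $\psi(Z_t)>r_t+20\Lambda h$ for some $t$, or if
\[
 \frac1n\sum_{t=n+1}^{2n}\Big((X_t-y_{Z_t})^+-\pi^{Z_t}(y_{Z_t})\Big)>40h .
\]
By Chebyshev's inequality, this average differs from the average of the conditional means by $20h$ or more with probability at most $1/1600$.

In case (a), (\ref{close}) shows that the first criterion never applies and that the conditional means are at most $20h$.

In case (b), $\|\widehat\pi-\pi_G\|_\infty$ is at most the $L^2[0,1]$-distance between $G$ and the empirical distribution function. So $\E\|\widehat\pi-\pi_G\|_\infty^2\le1/(4n)$, and $\|\widehat\pi-\pi_G\|_\infty\le10h$ outside an event of probability at most $1/400$. If the first criterion does not apply, then $\cR(G)-\psi(Z_t)\ge80\Lambda h$ for all $t$. Lemma \ref{stop loss} then gives $\max(\pi_G-\pi^{Z_t})\ge80h$. Outside the exceptional event, the conditional means are therefore at least $60h$. This proves (b).\qed

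\subsection{Proof of Theorem \ref{spectral} and Theorem \ref{backtest}(v)}

Write $H:=H_g$. By (\ref{tent}), $J$ is monotone and superadditive on non-overlapping intervals. In particular $H(\eps)<\infty$. Since $\log(1+tx)\le t\log(1+x)$ for $t\ge1$, we also have
\begin{equation}\label{scaling}
 H(\eps/t)\le t\,H(\eps)\qquad\text{for }t\ge1 .
\end{equation}

\emph{Step 1: affine majorants.} Fix $\eta>0$ and put $m:=\lfloor H(\eta)\rfloor+1$. We construct at most $2^{15m}$ bounded Borel functions $v_j$ such that
\begin{equation}\label{majorants}
 \cR(F)\le\min_j\int v_j\,dF\le\cR(F)+10\eta\qquad\text{for all }F\in\F .
\end{equation}

By continuity of $g$ there are points $0=s_0<\dots<s_n=1$ with $J([s_{i-1},s_i])=\eta$ for $i<n$ and $J([s_{n-1},1])\le\eta$. Then $n-1\le H(\eta)$, so $n\le m$. Given $F$, let $i(x)$ be the least $i\ge1$ with $\overline F(x)\le s_i$. This index is non-increasing in $x$. For $A=[x,x']\subseteq[0,1]$ put
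\[
 I_A:=[s_{i(x')-1},s_{i(x)}],\qquad\text{so that}\qquad\overline F(A)\subseteq I_A .
\]
Divide $[0,1]$ into $m$ intervals of equal length, and give them depth $0$. Bisect an interval $A$ of depth $d$ whenever $J(I_A)>2^d\eta$, and give its halves depth $d+1$. The procedure terminates because $J\le1$.

Let $A_1,A_2,\dots$ be, from left to right, the bisected intervals whose halves are not bisected, and let $d_1,d_2,\dots$ be their depths. Every bisected interval is one of the $A_l$ or an ancestor of one. Since $J(I_{A_l})>\eta$, the index $i(\cdot)$ drops across each $A_l$. Hence the $I_{A_l}$ with even $l$ do not overlap, and neither do those with odd $l$. The number of bisected intervals is therefore at most
\[
 \sum_l(d_l+1)\le2\sum_l\log\big(1+J(I_{A_l})/\eta\big)\le4H(\eta)\le4m .
\]
So at most $9m$ intervals are examined, and the final partition $\mathcal A$ has at most $5m$ members. As $F$ varies, there are at most $2^{9m}$ such partitions. For each of them there are at most $2^{5m+n}\le2^{6m}$ non-increasing sequences of indices at the endpoints. Hence the family $(A,I_A)_{A\in\mathcal A}$ takes at most $2^{15m}$ values.

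Let $L_I$ be a tangent to $g$ at the midpoint of $I$. Then $L_I\ge g$ on $[0,1]$. The function $L_I-g$ is convex and non-negative, and its values at the endpoints of $I$ add up to $2J(I)$. So $L_I-g\le2J(I)$ on $I$. The functional
\[
 G\longmapsto\sum_{A\in\mathcal A}\int_AL_{I_A}(\overline G(x))\,dx
\]
has the form $\int v\,dG$ with a Lipschitz function $v$, and it dominates $\cR(G)=\int_0^1g(\overline G(x))\,dx$ on $\F$. At $G=F$, a member $A$ of depth $d$ contributes an excess of at most $2|A|J(I_A)\le2\cdot2^{-d}m^{-1}\cdot2^d\eta=2\eta/m$. This proves (\ref{majorants}).

Now take $\eta=\eps/20$, and apply Lemma \ref{upper} with $u(r,j,x)=v_j(x)-r-\eps/2$ and $\gamma=\eps/2$. By (\ref{scaling}),
\begin{equation}\label{spectral upper}
 \log M(\eps)\le300H(\eps)+15,\qquad\log N(\eps)\le300H(\eps)+15+\log\lceil1/\eps\rceil .
\end{equation}
If $g$ is Lipschitz, then the $v_j$ are bounded uniformly in $\eps$, so the horizon is $\lesssim\eps^{-2}$.

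If the support of $\nu$ has $k<\infty$ points, then (\ref{bayes}) represents $\cR(F)$ as a minimum, over $y\in[0,1]^k$, of integrals of functions that are Lipschitz in $y$. Restricting $y$ to a grid gives (\ref{majorants}) with $\lesssim\eta^{-k}$ functions. Hence $M(\eps)\lesssim\eps^{-k}$ and $N(\eps)\lesssim\eps^{-k-1}$.

\emph{Step 2: a separated family.} Let $I_i=[a_i,b_i]$, $1\le i\le m$, be intervals with $J_i:=J(I_i)>0$ and $a_i\ge b_{i+1}$. Let $0<\theta\le1/3$, and divide $[-\theta,0)$ into consecutive intervals $[c_i,c_{i+1})$ of length $\theta/m$. For $x\in[0,\theta/m]^m$ define a distribution function $F_x$, concentrated on $[-\theta,0]$, by
\[
 \overline F_x=b_i\ \text{ on }[c_i,c_i+x_i),\qquad\overline F_x=a_i\ \text{ on }[c_i+x_i,c_{i+1}).
\]
By (\ref{distortion}),
\begin{equation}\label{jensen}
 \cR\Big(\frac{F_x+F_{x'}}2\Big)-\frac{\cR(F_x)+\cR(F_{x'})}2=\sum_{i=1}^mJ_i\,|x_i-x_i'| .
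\end{equation}
Choose a maximal set of points $x$ whose mutual distances in this weighted $\ell^1$-norm exceed $2\eps$. The balls of radius $2\eps$ around these points cover the cube, and each has volume $(4\eps)^m/(m!\prod_iJ_i)$. Since $m!\ge(m/e)^m$, the number of points is
\[
 P\ge\prod_{i=1}^m\frac{\theta J_i}{4e\eps}.
\]
We move this family into $\mathbf Z$ in two different ways.

First let $\theta=1/3$ and $\eps\le1/2$. All values $\cR(F_x)$ lie in $[-1/3,0]$, so at least $\eps P$ of them lie in one interval $[r-\eps,r]$. Translate each of the corresponding $F_x$ by $-\cR(F_x)\ge-r$. The translates belong to $\mathbf Z$. By (\ref{jensen}) and monotonicity, the midpoint of any two of them has risk greater than $(r-\eps)+2\eps-r=\eps$. Hence (\ref{midpoint}) gives
\begin{equation}\label{product}
 C(\eps)\ge\eps\prod_{i=1}^m\frac{J_i}{33\,\eps}.
\end{equation}

Second, suppose that the support of $\nu$ has at least $m$ points. By (\ref{tent}) we can then fix the intervals so that $a_m>0$. Take $\theta=g(a_m)/3$, and redefine $\overline F_x$ to be $a_m$ on $[0,y)$. This increases the risk by $y\,g(a_m)$, so a suitable $y=y(x)\in[0,1/3]$ puts $F_x$ into $\mathbf Z$. By concavity of $g$, (\ref{jensen}) remains true with ``$\ge$''. Hence
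\begin{equation}\label{power}
 C(\eps)\gtrsim\eps^{-m}.
\end{equation}
Together with Step 1 and Lemma \ref{lower}, this proves Theorem \ref{spectral}(ii) and the second assertion of Theorem \ref{backtest}(v).

\emph{Step 3: comparison with $H$.} Define $H^*(\eta)$ in the same way as $H(\eta)$, but allow only intervals with $J(I_i)\ge\eta$. For such intervals $2J_i/\eta\ge1+J_i/\eta$. So (\ref{product}) yields $\log(C(\eps)/\eps)\ge H^*(66\eps)$.

We claim that $H\le4H^*+2$. Given any family, consider its intervals with $J<\eta$ from left to right. Group them into consecutive blocks whose values of $J$ have a sum in $[\eta,2\eta)$, leaving a remainder with sum less than $\eta$. The convex hulls of the blocks do not overlap and have $J\ge\eta$. So there are at most $H^*(\eta)$ blocks, and these intervals contribute at most $(2H^*(\eta)+1)/\ln2$ to the sum defining $H(\eta)$. The other intervals contribute at most $H^*(\eta)$. This proves the claim. With (\ref{scaling}) we conclude that
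\begin{equation}\label{spectral lower}
 \log\big(C(\eps)/\eps\big)\ge H(\eps)/264-1/2 .
\end{equation}

By Lemma \ref{lower} and (\ref{scaling}), it follows that $\log N(\eps)\ge H(\eps)/528-3$. We also have $\log N(\eps)\ge\frac12\log(1/\eps)\ge1$. These two bounds and (\ref{spectral upper}) prove Theorem \ref{spectral}(i).

Finally let $\nu\ne0$. Adding (\ref{spectral lower}) to the logarithm of (\ref{power}) with $m=1$ gives $2\log M(\eps)\ge H(\eps)/264-O(1)$. Moreover $H(\eps)\ge\log(1+J([0,1])/\eps)\to\infty$ as $\eps\downarrow0$. Together with (\ref{spectral upper}) this proves the first assertion of Theorem \ref{backtest}(v).\qed

\subsection{Proof of Example \ref{ex}}\label{proof ex}

(a) Let $0<\beta<\min\{\theta,1\}$. By (\ref{hinge}) we have $\int_{(0,s]}u\,\nu(du)\le g(s)=O(s^\theta)$. Summation over dyadic intervals shows that the measure $\nu'(du):=u^{1-\beta}\nu(du)$ is finite. For $u\in[a,b]$ we have $u-a\le\beta^{-1}u^{1-\beta}(b^\beta-a^\beta)$. So (\ref{tent}) gives
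\[
 J([a,b])\le\beta^{-1}(b^\beta-a^\beta)\,\nu'((a,b)).
\]
The claim now follows from $\log(1+x)\le2\sqrt x$ and the Cauchy--Schwarz inequality.

(b) There are $b>0$ and a set $B$ of Lebesgue measure at least $b$ on which $\nu$ dominates $b$ times Lebesgue measure. Divide $[0,1]$ into $m:=\lceil\eps^{-1/2}\rceil$ intervals of equal length. At least $bm/2$ of them meet $B$ in a set of measure at least $b/(2m)$. By (\ref{tent}), each of these has $J\ge b^3/(32m^2)\gtrsim\eps$.

(c) The intervals $[4^{-j}/2,\,3\cdot4^{-j}/2]$, $j\ge1$, do not overlap, and by (\ref{tent}) they have $J\asymp j^{-3/2}$. So $J\gtrsim\eps$ for all $j\le\eps^{-2/3}$.\qed

\appendix
\section{Facts on distortion risk measures}

For every coherent risk measure $\rho$ there is a set $\mathcal G$ of concave distortions, possibly discontinuous at $0$, such that
\begin{equation}\label{kusuoka}
 \rho=\sup_{g\in\mathcal G}\rho_g .
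\end{equation}
This is Kusuoka's theorem \cite{Ku}; see also \cite[Sections 4.5--4.6]{FS}. Its continuity assumption is automatically satisfied \cite{JST,Sv}. Each $\rho_g$ is a mixture of AV@Rs, the mean and the essential supremum. So $X\le_{\rm cx}Y$ implies $\rho_g(X)\le\rho_g(Y)$ and $\rho(X)\le\rho(Y)$. If $g$ is $L$-Lipschitz, then (\ref{distortion}) gives
\begin{equation}\label{lipschitz}
 |\rho_g(X)-\rho_g(Y)|\le L\,\E|X-Y| .
\end{equation}

A continuous concave distortion can be written as
\begin{equation}\label{hinge}
 g(s)=g'(1)\,s+\int_{(0,1)}\min\{s,u\}\,\nu(du),\qquad\text{where}\quad g'(1)+\nu((0,1))=g'(0).
\end{equation}
It follows that
\begin{equation}\label{tent}
 J(I)=\frac12\int_I\dist(u,\partial I)\,\nu(du).
\end{equation}
For $F\in\F$, monotonicity of $\overline F$ gives $\int_0^1\min\{\overline F(x),u\}\,dx=\min_{y\in[0,1]}(uy+\pi_F(y))$. So the value of $\rho_g$ at $F$ is
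\begin{equation}\label{bayes}
 g'(1)\,\pi_F(0)+\int_{(0,1)}\min_{y\in[0,1]}\big(uy+\pi_F(y)\big)\,\nu(du).
\end{equation}

\begin{lemma}\label{stop loss}
If $\Lambda_\rho\le\Lambda<\infty$, then $\cR(G)-\cR(F)\le\Lambda\max_{y\in[0,1]}(\pi_G(y)-\pi_F(y))$ for all $F,G\in\F$.
\end{lemma}

\begin{proof}
Every $g\in\mathcal G$ satisfies $g(\pr[A])\le\rho(\mathbf 1_A)\le\Lambda\pr[A]$ for all events $A$. So $g$ is continuous and $g'(0)\le\Lambda$. The maximum in the statement is non-negative, because $\pi_F(1)=\pi_G(1)=0$. By (\ref{hinge}) and (\ref{bayes}) the inequality holds for each $\rho_g$, and by (\ref{kusuoka}) it holds for $\rho$.
\end{proof}

\end{document}
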